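\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newcommand{\g}{\underline{g}}
\newcommand{\h}{\underline{h}}
\newcommand{\Z}{{\mathbf{Z}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that $\operatorname{Out}(F_n)$ is highly transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garion and Glasner proved that for $n \ge 4$ the group $\Out(F_n)$ acts highly transitively on the $\Aut(G)$-classes of generating $n$-tuples of a Tarski monster $G$, and that the action is faithful exactly when $G$ satisfies no law. We give a short elementary proof, by finding transpositions in the closure of the action. The method also settles the case $n=3$.
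\end{abstract}

\maketitle

\section{Introduction}

\subsection{Highly transitive actions}
An action on an infinite set $\Omega$ is \emph{highly transitive} if, for every $k$, it is transitive on ordered $k$-tuples of distinct points. Equivalently, its image is dense in $\Sym(\Omega)$ for the topology of pointwise convergence. The first faithful actions of this kind for $\Out(F_n)=\Aut(F_n)/\Inn(F_n)$, $n\ge4$, were found by Garion and Glasner \cite{GG}. They are explicit actions on classes of generating tuples of a Tarski monster. Hull and Osin \cite{HO} later obtained faithful highly transitive actions for all $n\ge3$, using acylindrical hyperbolicity and small cancellation theory. Their actions come from a limiting construction, which gives no information about those of \cite{GG}.

In this paper we reprove the theorem of Garion and Glasner. Instead of moving $k$ points into a prescribed position, we show that the closure of the image of $\Out(F_n)$ contains every transposition.

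\subsection{Notation}
Throughout, $G$ is a \emph{Tarski monster}: an infinite simple group whose proper subgroups are all cyclic. Thus $G$ is perfect and has trivial center, and \emph{any two non-commuting elements generate $G$}. In particular, every generating tuple has two entries that already generate.

Let $F_n$ be free on $x_1,\dots,x_n$. We regard a tuple $\g\in G^n$ also as the homomorphism $F_n\to G$, $w\mapsto w(\g)$. The set $V_n(G)$ of generating tuples is then the set of epimorphisms. Put
$$\Omega=\bar V_n(G)=\Aut(G)\backslash V_n(G),$$
and write $[\g]$ for the class of $\g$. Precomposition defines an action of $\Out(F_n)$ on $\Omega$. We denote by $H$ the closure of its image in $\Sym(\Omega)$. So $H$ is the group of all permutations that agree, on each finite subset of $\Omega$, with some element of $\Out(F_n)$. Permutations are composed from right to left.

\subsection{The main theorem}
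A \emph{law} of $G$ is a non-trivial word $w\in F_m$ such that $w(\g)=1$ for all $\g\in G^m$.

\begin{theorem}[Garion--Glasner]\label{thm:main}
For every Tarski monster $G$ and every $n\ge4$, the group $\Out(F_n)$ acts highly transitively on $\bar V_n(G)$. The action is faithful if and only if $G$ has no law.
\end{theorem}

Tarski monsters with no law exist (\cite{Ol,OOS}; see the discussion in \cite[\S1.3]{GG}). The theorem therefore embeds $\Out(F_n)$ densely in the symmetric group of a countable set.

Here is the idea. Varying one entry of a tuple, while the other entries generate $G$, traces out an infinite \emph{line} in $\Omega$. A lemma of P.~Hall shows that $H$ can slide a line along itself while fixing every other point of $\Omega$. If two lines meet in a single point, the commutator of two such slides is a $3$-cycle. Transpositions are limits of products of these $3$-cycles.

The complete proof is in Sections \ref{sec:prelim}--\ref{sec:faithful}, and relies on no outside results. Section \ref{sec:final} is a supplement, which extends the theorem to $n=3$.

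\subsection{Earlier work}
The model for \cite{GG} was the work of Gilman \cite{Gi} and Evans \cite{Ev}, who obtained alternating and symmetric quotients of $\Out(F_n)$ from finite simple groups. For infinite $G$, Garion and Glasner verify $k$-transitivity by induction on $k$. This requires an $n\times k$ matrix over $G$, built entry by entry to meet three genericity conditions, and a case analysis involving its $4\times4$ minors. Belk, Fournier-Facio, Hyde and Zaremsky \cite{BFHZ} also argue by induction, for a related action on $G^n$ in which constants from $G$ are available. Working in the closure $H$ removes the induction, the matrix and the case analysis. The device of producing a $3$-cycle as a commutator is classical in permutation group theory (see \cite{DM}). It is applied to polynomial automorphisms over finite fields in \cite[Lemma 5.5]{MR}, for example.

For faithfulness we follow the plan of \cite{GG}, which is to pass to free quotients of $F_n$ and then study primitive elements. A comparison of word lengths replaces the appeal to Magnus' theorem on normal closures, and no explicit laws need to be constructed. We also retain from \cite{GG} the use of Hall's lemma to move one point while fixing finitely many others, the moves in Lemma \ref{lem:connected}, and Proposition \ref{prop:law}.

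\section{Preliminary results}\label{sec:prelim}

\subsection{Words with prescribed values}
We need the following form of Hall's lemma \cite{Ha}. The tuples $\h^j$ are not required to generate.

\begin{lemma}\label{lem:hall}
Let $\g\in V_m(G)$, and let $\h^1,\dots,\h^k\in G^m$ lie outside the $\Aut(G)$-orbit of $\g$. For every $c\in G$ there is $w\in[F_m,F_m]$ with $w(\g)=c$ and $w(\h^j)=1$ for all $j$.
\end{lemma}

\begin{proof}
Let $\phi,\psi_j\colon F_m\to G$ correspond to $\g,\h^j$. Call a normal subgroup $K\lhd F_m$ \emph{large} if $\phi(K)=G$. Since $G$ is perfect, if $K$ and $K'$ are large then so is $[K,K']$, and hence so is $K\cap K'$.

Each $\ker\psi_j$ is large. Otherwise $\phi(\ker\psi_j)=1$ by simplicity, so $\phi=\sigma\psi_j$ for an epimorphism $\sigma\colon\psi_j(F_m)\to G$. The group $\psi_j(F_m)$ is then not cyclic, so it equals $G$, and $\sigma\in\Aut(G)$ by simplicity. This contradicts the hypothesis. Hence $[F_m,F_m]\cap\bigcap_j\ker\psi_j$ is large, as required.
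\end{proof}

\subsection{Lines}

\begin{definition}
Let $\g\in V_n(G)$, and suppose that the entries in positions other than $i$ generate $G$. The \emph{line} through $[\g]$ in direction $i$ is
$$\bigl\{\,[g_1,\dots,g_{i-1},z,g_{i+1},\dots,g_n] : z\in G\,\bigr\}\subset\Omega .$$
Two points are \emph{collinear} if some line contains both.
\end{definition}

An automorphism of $G$ that fixes a generating set pointwise is trivial. So different values of $z$ give different points, and lines are infinite.

\begin{lemma}\label{lem:connected}
For $n\ge3$, the graph on $\Omega$ in which collinear points are adjacent is connected.
\end{lemma}

\begin{proof}
Fix a generating pair $a,b$. We join an arbitrary point $[\g]$ to the point $[a,b,1,\dots,1]$. At each step we may overwrite one entry, provided that two of the others generate.

Suppose that $g_i,g_j$ generate, with $i<j$. By copying $g_i$ into the first position and then $g_j$ into the second, we may assume that $g_1,g_2$ generate. No group is a union of two proper subgroups, so some $z\in G$ commutes with neither $g_2$ nor $a$. In the first three positions make the moves
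$$(g_1,g_2,g_3)\to(g_1,g_2,z)\to(a,g_2,z)\to(a,b,z).$$
Then overwrite every entry after the second by $1$.
\end{proof}

\section{High transitivity}\label{sec:ht}

\subsection{Sliding along a line}

\begin{lemma}\label{lem:slide}
For any points $p,q$ of a line $\ell$, there is $s\in H$ that sends $p$ to $q$ and fixes every point outside $\ell$.
\end{lemma}

We call such an element a \emph{slide} along $\ell$.

\begin{proof}
By symmetry we may take $\ell=\{[\g;z]:z\in G\}$, where $\g\in V_{n-1}(G)$ and the semicolon sets off the last entry. Let $s$ send $[\g;z]$ to $[\g;zc]$ and fix the points outside $\ell$, where $c\in G$ is chosen so that $s(p)=q$.

To see that $s\in H$, take finitely many points $[\h^j;z_j]$ outside $\ell$. No $\h^j$ lies in the $\Aut(G)$-orbit of $\g$, so Lemma \ref{lem:hall} gives $w\in F_{n-1}$ with $w(\g)=c$ and $w(\h^j)=1$ for all $j$. The automorphism $x_n\mapsto x_nw$, fixing the other generators, acts by $[\h;z]\mapsto[\h;z\,w(\h)]$. It agrees with $s$ on $\ell$ and on the given points.
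\end{proof}

\subsection{Transpositions}

\begin{lemma}\label{lem:swap}
If $h\in H$ moves exactly one point $p$ of a line $\ell$, then $H$ contains the transposition of $p$ and $h(p)$.
\end{lemma}

\begin{proof}
Put $q=h(p)$ and $\tau=(p\ q)$. Then $q\notin\ell$, and $h$ agrees with $\tau$ on $\ell$. Given $r\in\ell\setminus\{p\}$, let $s$ be a slide along $\ell$ with $s(p)=r$. Since $s$ is supported on $\ell$, we have $hsh^{-1}=\tau s\tau$. Thus $H$ contains
$$hsh^{-1}s^{-1}=\tau\cdot s\tau s^{-1}=(p\ q)(r\ q)=(p\ q\ r).$$
For distinct $r,r'\in\ell\setminus\{p\}$ it therefore contains
$$(p\ q\ r)(p\ q\ r')^{-1}(p\ q\ r)=(p\ q)(r\ r').$$
As $\ell$ is infinite, $r$ and $r'$ can be chosen outside any given finite set. As $H$ is closed, it follows that $\tau\in H$.
\end{proof}

\begin{proposition}\label{prop:ht}
For $n\ge4$, the action of $\Out(F_n)$ on $\Omega$ is highly transitive.
\end{proposition}

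\begin{proof}
Let $p=[\g]$ and $q$ be distinct points of a line $\ell'$. After renumbering, $\ell'$ has direction $4$ and $g_1,g_2$ generate. Let $\ell$ be the line through $p$ in direction $3$. Two tuples that begin with $g_1,g_2$ are equivalent only if they are equal, so $\ell\cap\ell'=\{p\}$. A slide along $\ell'$ from $p$ to $q$ thus moves exactly one point of $\ell$, and Lemma \ref{lem:swap} gives $(p\ q)\in H$.

The transpositions along the edges of a connected graph generate all finitely supported permutations of its vertices. By Lemma \ref{lem:connected}, $H$ contains all finitely supported permutations of $\Omega$. Hence every bijection between two finite subsets of $\Omega$ extends to an element of $H$, and so is induced by an element of $\Out(F_n)$.
\end{proof}

\section{Faithfulness of the action}\label{sec:faithful}

In this section $n\ge3$.

\subsection{When $G$ has a law}

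\begin{proposition}\label{prop:law}
If $G$ has a law, then the action of $\Out(F_n)$ on $\Omega$ is not faithful.
\end{proposition}

\begin{proof}
Every $F_m$ embeds in $F_2$, so $G$ has a law $w(x_1,x_2)$. The automorphism $x_n\mapsto x_nw$, fixing the other generators, acts trivially on $G^n$. It is not inner, because it is non-trivial and fixes both $x_1$ and $x_2$.
\end{proof}

\subsection{Recognizing inner automorphisms}
An element of a free group is \emph{primitive} if it belongs to a basis. Given a basis, we write $|w|$ for the length of $w$, and $\|w\|$ for the length of a cyclically reduced conjugate of $w$. Note that $\|w^m\|=m\|w\|$ for $m\ge1$.

The first step of the next proof substitutes large powers for a letter, in the spirit of Baumslag \cite{Ba}. The second is a version, in terms of reduced words, of the argument with axes in \cite[\S4.2]{GG}.

\begin{lemma}\label{lem:inner}
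Let $\alpha\in\Aut(F_n)$ satisfy $\alpha(\ker\rho)\subset\ker\rho$ for every epimorphism $\rho\colon F_n\to F_{n-1}$. Then $\alpha$ is inner.
\end{lemma}

\begin{proof}
\emph{Step 1: if $x$ is primitive, then $\alpha(x)$ is conjugate to $x^{\pm1}$.}
Extend $x$ to a basis, and let $w$ be a cyclically reduced conjugate of $\alpha(x)$ in this basis. Since $w$ is primitive, it suffices to show that $w$ is a power of $x$. Suppose instead that another basis element $t$ occurs in $w$. Choose a third basis element $y$ and an integer $M>|w|$. Pass to a new basis by replacing $t$ with the element $s$ defined by $t=y^Msy^M$.

Read $w$ cyclically, and consider a segment $t^{\epsilon}ut^{\delta}$ running from one occurrence of $t^{\pm1}$ to the next (possibly the same one). In the new basis, the word between $s^\epsilon$ and $s^\delta$ is $y^{\epsilon M}uy^{\delta M}$. Its reduced form is non-empty, and begins and ends with $y^{\pm1}$. If $u$ is not a power of $y$, this holds because $M>|u|$. If $u=y^k$, it holds because $k+(\epsilon+\delta)M\neq0$, as $|k|<M$ and either $\epsilon=\delta$ or $k\ne0$. So in the new basis the cyclically reduced form of $\alpha(x)$ contains $s^{\pm1}$, and each such letter has a letter $y^{\pm1}$ on both sides.

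For $m\ge1$, let $\rho$ send $s$ to $x^m$ and fix the other $n-1$ basis elements. This substitution causes no cancellation in the cyclic word just described, so $\|\rho\alpha(x)\|\ge m$. Since $\rho(x^m)=\rho(s)$, the hypothesis gives $\rho\alpha(x)^m=\rho\alpha(s)$. Measuring lengths in the new basis, we obtain
$$m^2\le\|\rho\alpha(x)^m\|=\|\rho\alpha(s)\|\le m\,|\alpha(s)|,$$
which is false for large $m$.

\emph{Step 2: $\alpha$ is inner.}
We return to the basis $x_1,\dots,x_n$. By Step 1, $\|\alpha(x_ix_j)\|=2$ for $i\ne j$. Composing $\alpha$ with an inner automorphism, we may assume that
$$\alpha(x_1)=x_1^{\epsilon_1},\qquad
\alpha(x_i)=x_1^{k_i}u_i\,x_i^{\epsilon_i}\,u_i^{-1}x_1^{-k_i}\quad(i\ge2),$$
where $\epsilon_i=\pm1$, the words are reduced, and $u_i$ does not begin with $x_1^{\pm1}$. Then $\|\alpha(x_1x_i)\|=2+2|u_i|$, so $u_i=1$. Next, $\|\alpha(x_ix_j)\|=2+2|k_i-k_j|$ for $2\le i<j$, so all the $k_i$ are equal. After a further conjugation by a power of $x_1$, we have $\alpha(x_i)=x_i^{\epsilon_i}$ for all $i$.

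Finally, let $i,j,l$ be distinct. By Step 1, $x_i^{\epsilon_i}x_j^{\epsilon_j}x_l^{\epsilon_l}$ is a cyclic permutation of $x_ix_jx_l$ or of its inverse. The inverse has its letters in the opposite cyclic order, so the first case holds. Hence every $\epsilon_i$ equals $1$.
\end{proof}

\subsection{When $G$ has no law}

\begin{proposition}\label{prop:lawless}
If $G$ has no law, then the action of $\Out(F_n)$ on $\Omega$ is faithful.
\end{proposition}

\begin{proof}
Suppose that $\alpha\in\Aut(F_n)$ is not inner. By Lemma \ref{lem:inner} there are an epimorphism $\rho\colon F_n\to F_{n-1}$ and an element $v\in\ker\rho$ such that $u=\rho\alpha(v)\ne1$. Choose $u'\in F_{n-1}$ that does not commute with $u$. Their commutator is not a law, so there is $\theta\colon F_{n-1}\to G$ for which $\theta(u)$ and $\theta(u')$ do not commute. Then $\phi=\theta\rho$ is an epimorphism with $\phi(v)=1$ and $\phi\alpha(v)\ne1$. Since $\phi$ and $\phi\alpha$ have different kernels, they define different points of $\Omega$.
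\end{proof}

Propositions \ref{prop:ht}, \ref{prop:law} and \ref{prop:lawless} together prove Theorem \ref{thm:main}.

\section{Final remarks: rank three}\label{sec:final}

Whether the action on $\bar V_3(G)$ is highly transitive was left open in \cite[\S5.1]{GG}. We used $n\ge4$ only to find an element $h$ to which Lemma \ref{lem:swap} applies. In rank three there is another source of such elements.

We need an observation of Wiegold \cite{Wi} (see also \cite[\S2.2]{GG}): \emph{if $a,b$ generate $G$, then so do $a$ and $b^{-1}ab$}. Indeed, otherwise these two elements commute. Their centralizers are cyclic and therefore coincide, so the centralizer of $a$ is normal in $G$, which is impossible. There are two consequences.
\begin{enumerate}
\item[(i)] If $a,b$ generate and $[a,a^kb,1]=[a,b,1]$, then $a^k=1$. For an automorphism taking $(a,b)$ to $(a,a^kb)$ fixes $a$ and $b^{-1}ab$, and so is trivial.
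\item[(ii)] $G$ has no element of order $2$, since $G$ is not dihedral.
\end{enumerate}
We also use three classical facts: the natural map $\Out(F_2)\to\GL_2(\Z)$ is an isomorphism (Nielsen), the abelianization of $\SL_2(\Z)$ has order $12$, and the Euclidean triangle group $\langle a,b\mid a^3,b^3,(ba)^3\rangle$ is solvable.

\begin{theorem}
Theorem \ref{thm:main} also holds for $n=3$.
\end{theorem}

\begin{proof}
Only high transitivity remains to be shown. Define permutations $d,d'$ of $\Omega$ by
$$d[a,b,c]=[a,ab,c]\ \text{ if } ac=ca,\qquad d'[a,b,c]=[ba,b,c]\ \text{ if } bc=cb,$$
each of them fixing all remaining points. They belong to $H$. Indeed, given finitely many points $[a_j,b_j,c_j]$, there is $v\in[F_2,F_2]$ with $v(a_j,c_j)=a_j^{-1}$ whenever $a_j,c_j$ generate: multiply words given by Lemma \ref{lem:hall}, one for each $\Aut(G)$-orbit of such pairs. As $v$ vanishes on commuting pairs, the automorphism $x_2\mapsto v(x_1,x_3)x_1x_2$ agrees with $d$ on the given points. The case of $d'$ is symmetric.

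The group $D=\langle d,d'\rangle$ preserves the set $Z\cong\bar V_2(G)$ of points with third entry $1$. A point moved by both $d$ and $d'$ has central third entry, so it lies in $Z$. Hence $d$ and $d'$ commute outside $Z$, and $[D,D]$ is supported on $Z$.

We claim that each point $p=[a,b,1]$ is moved by some $h\in[D,D]$. If not, $D$ acts on the orbit $Dp$ through an abelian group. On $Z$, the elements $d,d'$ act as the two elementary matrices that generate $\SL_2(\Z)<\Out(F_2)$. So $d^{12}$ fixes $Dp$ pointwise. Applying (i) to the points
$$p,\qquad d'p=[ba,b,1],\qquad (d')^{-1}dp=[b^{-1},ab,1],$$
we get $a^{12}=(ba)^{12}=b^{12}=1$. By (ii), $a^3=b^3=(ba)^3=1$, so $G$ is solvable. This contradiction proves the claim.

The line $\ell=\{[a,b,z]:z\in G\}$ meets $Z$ only in $p$. By Lemma \ref{lem:swap}, $H$ contains $(p\ q)$, where $q=h(p)\notin\ell$. Conjugating by slides along $\ell$ gives $(r\ q)\in H$ for all $r\in\ell$, so $H$ contains the transposition of any two points of $\ell$. Up to renumbering, every line has this form. We conclude by Lemma \ref{lem:connected}, as in Proposition \ref{prop:ht}.
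\end{proof}

\end{document}
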